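\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{myclaim}{Claim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mk}{\textsc{MinKnap}}
\newcommand{\dist}{\operatorname{dist}}

\title{\textbf{On the Chv\'atal-Gomory rank of knapsack relaxations\\ and of bounded pitch inequalities}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Chv\'atal-Gomory (CG) rank of a polytope counts the rounds of CG cuts needed to reach its integer hull. We show that the linear relaxation of a single knapsack constraint in $n$ binary variables can have rank $\Omega(n^2)$, the largest order possible in the unit cube. More generally, for $4\le p\le n$, deriving a pitch-$p$ inequality for min-knapsack up to a factor $1-\epsilon$ takes $\Theta(p\min\{n,\log(1/\epsilon)\})$ rounds in the worst case. The lower bounds are attained by knapsack cover inequalities. We deduce that the largest rank of a relaxation of a $0/1$ set of notch at most $p$ is $\Theta(pn)$ for all $4\le p\le n$. We also determine the rate at which CG closures reduce the integrality gap of min-knapsack.
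\end{abstract}

\section{Introduction}

An instance of min-knapsack (\mk) is an integer program
\begin{equation}\label{eq:mink}
\min c^Tx \quad\hbox{s.t.}\quad s^Tx\ge D,\ x\in\{0,1\}^n,
\end{equation}
with nonnegative costs $c$, nonnegative profits $s$ and a demand $D$. Up to complementing variables, each row of a binary program is a constraint of this kind. It is therefore a basic test of a cutting plane procedure to ask how fast it finds the integer hull of \eqref{eq:mink}. For the Chv\'atal-Gomory (CG) procedure, the number of rounds needed is called the \emph{rank}.

For arbitrary polytopes in $[0,1]^n$, the worst-case rank is now known. Eisenbrand and Schulz \cite{ES} bounded it by $O(n^2\log n)$, Rothvo\ss\ and Sanit\`a \cite{RS} gave an example of rank $\Omega(n^2)$, and Del Pia \cite{DP} recently proved the matching bound $O(n^2)$. These results leave the case of a single constraint open. The example in \cite{RS} is the convex hull of an integral knapsack polytope and an additional fractional point, rather than the linear relaxation of a knapsack problem. Lower bounds for the latter go back to Chv\'atal, Cook and Hartmann \cite{CCH}. They do not exceed $n$, and we know of no superlinear bound in the literature.

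A finer question is how the rank depends on the complexity of the inequalities to be derived. Two measures are in use: the \emph{pitch} of an inequality \cite{BZ04} and the related \emph{notch} of a $0/1$ set \cite{BFHW}, both defined in Section \ref{sec:basics}. Benchetrit, Fiorini, Huynh and Weltge \cite{BFHW} proved that notch at most $3$ implies bounded rank, whereas notch $7$ allows rank $\Omega(n/\log n)$. They also showed that, for notch $p$, all valid inequalities hold up to a factor $1-\epsilon$ after $O(p/\epsilon)$ rounds.

Our starting point is the proof by Faenza, Malinovi\'c, Mastrolilli and Svensson \cite{FMMS} that a fixed number of CG rounds leaves the integrality gap of \mk\ unbounded. It has two ingredients. First, one item nearly meets the demand and another is far larger than what remains, which leaves room for a cheap fractional point. Second, a point that satisfies all inequalities of small pitch survives a round of cuts once it is scaled up slightly, a principle due to Bienstock and Zuckerberg \cite{BZ06}. We keep both ingredients. We replace the identical small items of \cite{FMMS} by items whose profits follow a random orbit of the doubling map, and the scaling argument can then be continued for quadratically many rounds.

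This shows that the worst-case rank of the linear relaxation of \eqref{eq:mink} is $\Theta(n^2)$. In fact, for each $4\le p\le n$, a knapsack cover inequality of pitch at most $p$ can have rank $\Omega(pn)$; see Section \ref{sec:kc}. We match this with an upper bound: once the pitch-$1$ inequalities hold, a pitch-$p$ inequality is obtained exactly in $O(pn)$ rounds, and up to a factor $1-\epsilon$ in $O(p\log(1/\epsilon))$ rounds; see Section \ref{sec:upper}. The upper bound is not restricted to knapsacks. As a result, the worst-case rank for notch $p$ jumps from a constant at $p=3$ to $\Theta(pn)$ for all $p\ge4$, and the dependence on $\epsilon$ in \cite{BFHW} improves exponentially, to the optimal one; see Section \ref{sec:notch}. The bounds of \cite{RS} and \cite{DP} are, up to constants, the case $p=n$ of this statement. Finally, the worst-case integrality gap of the $t$-th closure of \mk\ is $\Theta(n/t)$ for $1\le t=O(n)$, and afterwards decays as $1+2^{-\Theta(t/n)}$ until $t$ is of order $n^2$; see Section \ref{sec:gap}.

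\section{Basics}\label{sec:basics}

We assume that the data in \eqref{eq:mink} are rational, that $0\le s_i\le D$ for all $i$, and that $0<D\le s^T\one$. The \emph{natural relaxation} is
\[
P=\{x\in[0,1]^n: s^Tx\ge D\}.
\]
We write $a(I)=\sum_{i\in I}a_i$, and $\chi^I$ for the characteristic vector of $I$. If $s(I)<D$, the \emph{knapsack cover (KC) inequality} \cite{CFLP} of $I$ is
\[
\sum_{i\notin I}\min\{s_i,D-s(I)\}\,x_i\ge D-s(I).
\]
Every solution of \eqref{eq:mink} satisfies it. The \emph{integrality gap} of a relaxation is the supremum of the ratio of the integer optimum to the fractional one, over all $c\ge0$ for which the former is positive.

All polytopes below are rational and lie in the unit cube. The \emph{CG closure} $Q^{(1)}$ of a polytope $Q$ is the set of points satisfying all \emph{cuts}
\[
a^Tx\ge\Big\lceil\min_{x'\in Q}a^Tx'\Big\rceil,\qquad a\in\Z^n.
\]
We set $\emptyset^{(1)}=\emptyset$, $Q^{(0)}=Q$ and $Q^{(t+1)}=(Q^{(t)})^{(1)}$, and denote the integer hull by $Q_I$. The \emph{rank} of an inequality is the least $t$ such that it is valid for $Q^{(t)}$. The rank of $Q$ is the least $t$ with $Q^{(t)}=Q_I$. Each $Q^{(t)}$ is a rational polytope, and
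\begin{equation}\label{eq:face}
F^{(t)}=F\cap Q^{(t)}\quad\hbox{for every face $F$ of $Q$;}
\end{equation}
see \cite[Chapter 23]{Sch}. Closures preserve inclusion and commute with complementing variables.

We call $Q$ \emph{up-closed} if $x\in Q$ and $x\le x'\le\one$ imply $x'\in Q$. In that case, splitting $a=a^+-a^-$ into positive and negative parts gives $\min_Qa^Tx=\min_Q(a^+)^Tx-(a^-)^T\one$. Hence $Q^{(1)}$ is described by $0\le x\le\one$ and the cuts with $a\ge0$, and it is again up-closed.

Let $w\ge0$ and $0<\beta\le w^T\one$. The \emph{pitch} of $w^Tx\ge\beta$ is the least $p$ such that any $p$ positive coefficients of $w$ sum to at least $\beta$. Whenever we speak of pitch, the coefficients are understood to be nonnegative. The \emph{notch} of a nonempty set $S\subseteq\{0,1\}^n$ is the least $p$ such that $S$ meets every $p$-dimensional face of the cube. We say that $Q$ is \emph{pitch-$1$ closed} if $Q_I\neq\emptyset$ and each inequality of the form $x(J)\ge1$ that is valid for $Q_I$ is valid for $Q$.

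\begin{lemma}\label{lem:start}
\begin{enumerate}[i)]
\item If $P$ is the natural relaxation of \eqref{eq:mink}, then $P^{(1)}$ is pitch-$1$ closed.
\item If the integer points of $Q$ have notch at most $p\le n$, then $Q^{(p)}$ is pitch-$1$ closed. Moreover, every inequality $w^Tx\ge1$ with $w\ge0$ that is valid for $Q_I$ has pitch at most $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) If $x(J)\ge1$ is valid for $P_I$, then $s([n]\setminus J)<D$. So $x(J)>0$ on $P$, and one round gives $x(J)\ge1$.

ii) It is proved in \cite[Section 3]{BFHW} that an inequality $x(J)\ge1$ valid for $Q_I$ has rank at most $n+1-|J|$. The face of the cube given by $x(J)=0$ contains no integer point of $Q$, so $n-|J|\le p-1$. For the second statement, let $|Z|=p$. Some integer point of $Q$ vanishes outside $Z$, whence $w(Z)\ge1$.
\end{proof}

\section{An $O(pn)$ bound on the rank of pitch-$p$ inequalities}\label{sec:upper}

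This section is devoted to the following result.

\begin{theorem}\label{thm:upper}
Let $Q\subseteq[0,1]^n$ be pitch-$1$ closed. Let $w^Tx\ge1$ be valid for $Q_I$, with pitch at most $p$ and with $d$ positive coefficients. Then:
\begin{enumerate}[i)]
\item for every integer $L\ge1$, the inequality $w^Tx\ge1-2^{-L}$ is valid for $Q^{(4pL+6p)}$;
\item the inequality $w^Tx\ge1$ is valid for $Q^{(66pd)}$.
\end{enumerate}
\end{theorem}

As in \cite{ES}, we approach $w$ through a sequence of integer vectors, and spend two rounds on each unit of error. Induction on the set of variables fixed to one was used for polytopes of bounded $\ell_1$-norm by Eisenbrand, Fiorini, Rohwedder and Wei \cite{EFRW}. Here the pitch plays the role of the norm. We also treat all faces concurrently, which avoids the additive quadratic term in the bounds of those two papers. Section \ref{sec:unit} contains the common part of the argument. Parts i) and ii) are proved in Sections \ref{sec:approx} and \ref{sec:exact}.

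\subsection{Removing the error one unit at a time}\label{sec:unit}

Let $T$ be the support of $w$. We may assume that the pitch is exactly $p$, so that $1\le p\le d$. We may also assume $w\le\one$, since truncating the coefficients at $1$ preserves validity, support and pitch.

Let $\mathcal A$ be the set of nonnegative integer vectors with support contained in $T$. For $a\in\mathcal A$ and $J\subseteq T$ with $|J|\le p$, define
\begin{align*}
\beta_J(a)&=\min\{a(Z): J\subseteq Z\subseteq T,\ w(Z)\ge1\},\\
Q^t_J&=\{x\in Q^{(t)}: x_i=1\hbox{ for all }i\in J\}.
\end{align*}
By the definition of pitch, the minimum is attained by a set $Z$ with $|Z|\le p$. For integers $g,\tau\ge0$, we say that \emph{$(a,g)$ holds at time $\tau$} if, for every such $J$,
\begin{equation}\label{eq:holds}
a^Tx\ge\beta_J(a)-g\qquad\hbox{for all }x\in Q_J^{\tau+2(p-|J|)}.
\end{equation}
When $w(J)\ge1$ we have $\beta_J(a)=a(J)$, and \eqref{eq:holds} is trivially true. This covers the case $|J|=p$.

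\begin{myclaim}\label{cl:unit}
If $(a,g+1)$ holds at time $\tau$, then $(a,g)$ holds at time $\tau+2$.
\end{myclaim}

\begin{proof}
We use downward induction on $|J|$, and may assume $w(J)<1$. Put $t=\tau+2(p-|J|)$ and $b=\beta_J(a)-g-1$. By hypothesis $a^Tx\ge b$ on $Q^t_J$. Thus $F=\{x\in Q^t_J:a^Tx=b\}$ is a possibly empty face of $Q^{(t)}$.

For $i\in T\setminus J$, induction gives $a^Tx\ge\beta_{J\cup\{i\}}(a)-g\ge b+1$ on $Q^t_{J\cup\{i\}}$. Hence $x_i<1$ on $F$, and so $x_i=0$ on $F^{(1)}$. On the other hand, $x(T\setminus J)\ge1$ is valid for $Q_I$ because $w(J)<1$, and it is therefore valid for $Q$. We conclude that $F^{(1)}=\emptyset$.

By \eqref{eq:face}, $a^Tx>b$ on $Q_J^{t+1}$. One more round, and \eqref{eq:face} again, give $a^Tx\ge b+1$ on $Q_J^{t+2}$.
\end{proof}

\begin{myclaim}\label{cl:switch}
Let $a,a'\in\mathcal A$ and $\mu\ge0$ satisfy $\|a'-\mu a\|_\infty\le\rho$. If $(a,0)$ holds at time $\tau$, then $(a',0)$ holds at time $\tau+2\lceil2p\rho\rceil$.
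\end{myclaim}

\begin{proof}
By Claim \ref{cl:unit}, it suffices to show that $(a',\lceil2p\rho\rceil)$ holds at time $\tau$. Fix $J$ and $x\in Q_J^{\tau+2(p-|J|)}$.

Suppose $x(T)\ge p$. Then $x$ dominates a convex combination of vectors $\chi^Z$ with $J\subseteq Z\subseteq T$ and $|Z|=p$. All these sets have $w(Z)\ge1$, so $a'^Tx\ge\beta_J(a')$.

Suppose instead $x(T)<p$. Let $Z$ attain $\beta_J(a)$, with $|Z|\le p$. Then
\[
a'^Tx-\beta_J(a')\ge a'^T(x-\chi^Z)\ge\mu\big(a^Tx-a(Z)\big)-\rho\big(x(T)+|Z|\big)\ge-2p\rho.\qedhere
\]
\end{proof}

\subsection{Deriving an inequality approximately}\label{sec:approx}

\begin{proof}[Proof of Theorem \ref{thm:upper}.i)]
For $0\le j\le L$, let $a^j=\lfloor2^jp\,w\rfloor$, rounded componentwise. Since $w\le\one$, any $J$ with $w(J)<1$ extends to a set $Z\subseteq T$ with $1\le w(Z)<2$. For such $J$ we get $\beta_J(a^0)\le2p$. So $(a^0,2p)$ holds at time $0$, and by Claim \ref{cl:unit}, $(a^0,0)$ holds at time $4p$.

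We have $\|a^{j+1}-2a^j\|_\infty\le1$. By Claim \ref{cl:switch}, $(a^L,0)$ holds at time $4p(L+1)$. Taking $J=\emptyset$, every $x\in Q^{(4pL+6p)}$ satisfies
\[
2^Lp\,w^Tx\ge(a^L)^Tx\ge\beta_\emptyset(a^L)\ge2^Lp-p.
\]
The last step uses that $\beta_\emptyset(a^L)$ is attained by a set of at most $p$ elements.
\end{proof}

\subsection{Deriving an inequality exactly}\label{sec:exact}

Repeated halving would only give $O(pd\log(p+1))$ rounds. We remove the logarithm by applying Dirichlet's pigeonhole argument to many scales at once. The suggestion that simultaneous Diophantine approximation could improve upper bounds on the rank is due to \cite{RS}, and for $p=d=n$ the logarithm was removed in \cite{DP}.

\begin{myclaim}\label{cl:dirichlet}
Let $a\in\R^d$. For each integer $j\ge0$, let $\rho_j$ be the least $\ell_\infty$-distance from $\lambda a$ to $\Z^d$ over $\lambda\in[\frac12\,3^{-j},\frac32\,3^{-j}]$. Then $\sum_j\rho_j\le3d/2$.
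\end{myclaim}

\begin{proof}
Fix an integer $r\ge2$. We show that at most $rd$ indices have $\rho_j\ge2^{-r}$. Otherwise, take a set $U$ of $rd+1$ such indices, and divide $[0,1)^d$ into $2^{rd}$ half-open boxes of side $2^{-r}$. Assign to each $X\subseteq U$ the vector of fractional parts of $(\sum_{j\in X}3^{-j})a$. Two distinct sets $X,Y$ are assigned to the same box. Let $j$ be the least element of their symmetric difference. Then
\[
\lambda=\Big|\sum_{i\in X}3^{-i}-\sum_{i\in Y}3^{-i}\Big|\in\big[\tfrac12\,3^{-j},\tfrac32\,3^{-j}\big],
\]
and $\lambda a$ is at distance less than $2^{-r}$ from $\Z^d$. This contradicts $j\in U$.

Each $\rho\in[0,1/2]$ is at most the sum of the numbers $2^{-r}\le\rho$ with $r\ge2$. Therefore $\sum_j\rho_j\le\sum_{r\ge2}rd\,2^{-r}=3d/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}.ii)]
The vector $w$ belongs to the polyhedron
\[
\{v\in\R^T_{\ge0}: v(Z)\ge1\hbox{ for all }Z\subseteq T\hbox{ with }|Z|\le p,\ w(Z)\ge1\},
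\]
so it dominates a convex combination of its vertices. It suffices to derive $v^Tx\ge1$ for each vertex $v$. Such a vertex solves a nonsingular $d\times d$ system with $0/1$ data and at most $p+1$ ones per row, right-hand side included. Let $\delta$ be the absolute value of the determinant. By Cramer's rule and Hadamard's inequality, $a=\delta v$ lies in $\mathcal A$ and
\[
\|a\|_\infty\le(p+1)^{d/2}<3^{pd}.
\]
Moreover, $\beta_\emptyset(a)\ge\delta$.

Let $\lambda_j$ attain $\rho_j$ in Claim \ref{cl:dirichlet}, with $\lambda_0=1$. Let $a^j\in\mathcal A$ be obtained by rounding each entry of $\lambda_ja$ to a nearest integer. Then $a^0=a$, and $a^K=0$ for $K=pd+1$. In particular, $(a^K,0)$ holds at time $0$. With $\mu_j=\lambda_j/\lambda_{j+1}\le9$, we have
\[
\|a^j-\mu_ja^{j+1}\|_\infty\le\rho_j+9\rho_{j+1}.
\]
Apply Claim \ref{cl:switch} for $j=K-1,\dots,0$. We find that $(a,0)$ holds at time
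\[
\sum_{j<K}2\big\lceil2p(\rho_j+9\rho_{j+1})\big\rceil\le40p\cdot\frac{3d}2+2K=62pd+2.
\]
Taking $J=\emptyset$, the inequality $a^Tx\ge\delta$ has rank at most $62pd+2+2p\le66pd$.
\end{proof}

\subsection{Inequalities of pitch at most $3$}

For very small pitch, the dependence on $d$ disappears. This is a consequence of \cite[Section 5]{BFHW}, where it is shown that the convex hull of a set of notch at most $3$ is described by inequalities with integer coefficients of absolute value at most $6$.

\begin{lemma}\label{lem:three}
In the setting of Theorem \ref{thm:upper}, if $p\le3$, then the rank of $w^Tx\ge1$ is bounded by an absolute constant.
\end{lemma}

\begin{proof}
For $d\le3$, use Theorem \ref{thm:upper}.ii). For $d\ge4$, the solutions of $w^Tx\ge1$ in $\{0,1\}^T$ have notch at most $3$, and their convex hull is full-dimensional and up-closed. Apart from bounds on the variables, its facets thus have the form $a^Tx\ge\beta_\emptyset(a)$ with $a\in\{0,\dots,6\}^T$. For these vectors $(a,18)$ holds at time $0$. By Claim \ref{cl:unit}, each facet has rank at most $42$.
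\end{proof}

\section{Tight bounds for the CG closures of \mk}

\subsection{Knapsack cover inequalities of large rank}\label{sec:kc}

\begin{theorem}\label{thm:lower}
There are absolute constants $\gamma>0$ and $n_0$ with the following property. For all $n\ge n_0$ and $4\le p\le n$, some \mk\ instance with $n$ items has a KC inequality of pitch at most $p$, scaled to the form $w^Tx\ge1$, such that
\[
\min\{w^Tx:x\in P^{(t)}\}\le1-\tfrac12\,e^{-t/(\gamma p)}\qquad\hbox{for all integers }0\le t\le\gamma pn.
\]
In particular, the natural relaxation of \mk\ can have rank $\Omega(n^2)$.
\end{theorem}

We first adapt the scaling argument of \cite{BZ06,FMMS}. There, a cut with small right-hand side has small pitch and is satisfied from the outset, while any other cut is repaired by scaling. Below, the boundary between the two cases moves as the rounds proceed. Following a point along a segment, and controlling its speed by Diophantine approximation, is also the strategy of \cite{RS}.

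\begin{lemma}\label{lem:scale}
Let $Q\subseteq[0,1]^n$ be up-closed, let $\hat x\in[0,1]^n$, and let $\kappa,\Delta>0$. Suppose that, for every inequality $a^Tx\ge b$ valid for $Q_I$ with $a\in\Z^n_{\ge0}$ and $b\in\Z_{\ge1}$,
\begin{equation}\label{eq:slack}
a^T\hat x\le\Delta\quad\Longrightarrow\quad a^T\hat x\ge b+\kappa.
\end{equation}
If $(\kappa+1)/\Delta\le\epsilon\le1$ and $(1-\epsilon)\hat x\in Q^{(t)}$, then $(1-\epsilon')\hat x\in Q^{(t+1)}$, where $\epsilon'=\epsilon\kappa/(\kappa+1)$.
\end{lemma}

\begin{proof}
It suffices to check the cuts $a^Tx\ge b$ of $Q^{(t)}$ with $a\ge0$ and $b\ge1$. Put $v=a^T\hat x$, so that $b<(1-\epsilon)v+1$. If $\epsilon v\ge\kappa+1$, then
\[
(1-\epsilon')v=(1-\epsilon)v+\frac{\epsilon v}{\kappa+1}>b.
\]
Otherwise $v<\Delta$ and $\epsilon'v<\kappa$. Then \eqref{eq:slack} gives $(1-\epsilon')v>v-\kappa\ge b$.
\end{proof}

We need an instance in which \eqref{eq:slack} holds with $\kappa=\Omega(p)$ and $\Delta$ exponential in $n$. Set
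\[
h=\Big\lfloor\frac{n-4}{14}\Big\rfloor,\qquad m=2h,\qquad k=\min\{\lfloor p/4\rfloor,\lfloor h/4\rfloor\},
\]
and choose $n_0$ so that $h\ge4800$. Note that $h=\Theta(n)$ and $k=\Theta(p)$.

\begin{myclaim}\label{cl:u}
There is a rational number $u$ such that, for every integer $1\le q\le2^{h/8}$,
\[
\sum_{i=0}^{h-1}\dist(2^iqu,\Z)>\frac h{16}.
\]
\end{myclaim}

\begin{proof}
Draw $u$ uniformly from $[0,1)$. For fixed $q$, the binary digits of the fractional part of $qu$ are independent fair bits. If digits $i+1$ and $i+2$ differ, then $\dist(2^iqu,\Z)\ge1/4$. These $h$ events are independent, and each has probability $1/2$. By Hoeffding's inequality, the probability that at most $h/4$ of them occur is at most $e^{-h/8}$. Since $2^{h/8}e^{-h/8}<1$, some real $u$ works for all $q$. The inequalities are strict and finitely many, so by continuity $u$ can be taken rational.
\end{proof}

\paragraph{The instance.} For $0\le i\le m$, let $\eta_i\in[3,4)$ be congruent to $2^iu$ modulo $1$. For $i<m$, let $\theta_i=2\eta_i-\eta_{i+1}$, which equals $3$ or $4$. We create the following \emph{small} items:
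\begin{itemize}
\item for $0\le i\le m$, a set $A_i$ of two items of profit $\eta_i$;
\item for $0\le i<m$, one item $g_i$ of profit $12-2\eta_i$;
\item for $0\le i<m$, a set $B_i$ of $12/\theta_i$ items of profit $\theta_i$.
\end{itemize}
These are at most $7m+2\le n-2$ items. We add items of profit $3$ until there are exactly $n-2$ small items. For the rest of this subsection, $s$ and $x$ denote the profits and the variables of the small items. All entries of $s$ lie in $[3,6]$. (A deterministic halving recurrence was used in \cite{BFHW} to produce facets with large coefficients. Our random digits serve to force a rounding error at a constant fraction of the levels.)

Following \cite{FMMS}, we add two large items, with variables $y$ and $z$. The knapsack constraint is
\begin{equation}\label{eq:instance}
36k\,y+48k\,z+s^Tx\ge48k.
\end{equation}
The KC inequality of the set consisting of the item $y$ is
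\begin{equation}\label{eq:target}
12k\,z+s^Tx\ge12k,
\end{equation}
and its pitch is at most $4k\le p$.

For $0\le i<m$, the \emph{bundles of level $i$} are the sets
\[
A_i\cup\{g_i\},\qquad B_i,\qquad\{g_i,j,\ell\}\quad(j\in B_i,\ \ell\in A_{i+1}).
\]
Each bundle has profit exactly $12$. A level has $8$ or $10$ bundles, so their total number $N$ satisfies $16h\le N\le20h$. In particular, $30k\le N/2$. Bundles whose levels differ by at least $2$ are disjoint. Hence each bundle meets at most $30$ bundles, itself included.

Given a nonnegative integer vector $a$ on the small items, define
\[
M=\frac1N\sum_Ea(E),\qquad V=\sum_E|a(E)-M|,
\]
where $E$ ranges over all bundles. The next claim says that an integer vector of moderate size cannot give all bundles nearly the same value.

\begin{myclaim}\label{cl:spread}
If $1\le2M\le2^{h/8}$, then $V\ge h/400$.
\end{myclaim}

\begin{proof}
Let $q=\lfloor M+1/2\rfloor$, so that $1\le q\le2^{h/8}$. Put $\delta(E)=a(E)-q$, and let $V_i$ be the sum of $|\delta(E)|$ over the bundles of level $i$. Each $a(E)$ is an integer, and $q$ is an integer nearest to $M$. Thus $|\delta(E)|\le2|a(E)-M|$, and $\sum_iV_i\le2V$.

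For $0\le i\le m$, define $e_i=a(A_i)/2-q\eta_i/12$. Then $12e_i\equiv-2^iqu\pmod1$, and Claim \ref{cl:u} gives
\begin{equation}\label{eq:errors}
\sum_{i<h}|e_i|\ge\frac h{192}.
\end{equation}
The average of $\delta$ over the bundles $\{g_i,j,\ell\}$ of level $i$ is
\[
\bar\delta_i=a_{g_i}+\frac{\theta_i}{12}\,a(B_i)+\frac12\,a(A_{i+1})-q.
\]
Using $\theta_i=2\eta_i-\eta_{i+1}$, we obtain
\[
2e_i-e_{i+1}=\delta(A_i\cup\{g_i\})-\bar\delta_i+\frac{\theta_i}{12}\,\delta(B_i),
\]
and consequently
\begin{equation}\label{eq:rec}
2|e_i|\le|e_{i+1}|+V_i\qquad(0\le i<m).
\end{equation}
Each item of $A_m$ lies in a bundle of level $m-1$. Since $a\ge0$, both $a(A_m)/2$ and $q\eta_m/12$ belong to $[0,q+V_{m-1}]$, so $|e_m|\le q+V_{m-1}$. Iterating \eqref{eq:rec} from $m-1$ down to $h$ yields
\[
|e_h|\le2^{-h}(q+V_{m-1})+\frac12\sum_{i\ge h}V_i\le1+\sum_{i\ge h}V_i.
\]
Summing \eqref{eq:rec} over $i<h$ now gives
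\[
\sum_{i<h}|e_i|\le|e_h|+\sum_{i<h}V_i\le1+2V.
\]
By \eqref{eq:errors} and $h\ge4800$, we get $2V\ge h/192-1\ge h/200$.
\end{proof}

\begin{myclaim}\label{cl:greedy}
There is a union $X$ of $k$ disjoint bundles with $a(X)\le kM-kV/(2N)$. If $M<1/2$, there is one with $a(X)=0$.
\end{myclaim}

\begin{proof}
Order the bundles so that the numbers $f_r=a(E_r)-M$ are nondecreasing. Select $k$ bundles greedily, each time taking the first one that is disjoint from those already selected. The $j$-th selected bundle has index at most $30(j-1)+1$. Its $f$-value is thus at most the average of $f_{30(j-1)+1},\dots,f_{30j}$. With $\phi(r)=-(f_1+\dots+f_r)$, the union $X$ satisfies
\[
a(X)\le kM-\phi(30k)/30.
\]
The function $\phi$ is concave on $\{0,\dots,N\}$, vanishes at both ends, and has maximum $V/2$. Hence $\phi(r)\ge\frac rN\cdot\frac V2$ for $r\le N/2$. Taking $r=30k$ proves the first statement.

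If $M<1/2$, more than half of the bundles have value $0$. All selected bundles have index at most $N/2$, so $a(X)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
By \eqref{eq:face}, we may work in the face $y=1$ of $P$. After dropping $y$, this is the up-closed polytope
\begin{equation}\label{eq:Q}
Q=\{(x,z)\in[0,1]^{n-1}:48k\,z+s^Tx\ge12k\}.
\end{equation}
Let $\hat x=\frac k{2N}\sum_E\chi^E$ and $\hat z=\frac12$. An item lies in at most $30$ bundles, so $(\hat x,\hat z)$ is in the cube. It satisfies \eqref{eq:target} with equality, and $\frac12(\hat x,\hat z)\in Q$.

We verify \eqref{eq:slack} for this point, with
\[
\kappa=\frac k{32000},\qquad\Delta=\frac k4\,2^{h/8}.
\]
Let $a^Tx+\alpha z\ge b$ be valid for $Q_I$, with nonnegative integer coefficients and $b\ge1$. Its left-hand side at $(\hat x,\hat z)$ equals $(kM+\alpha)/2$. Suppose this is at most $\Delta$, so that $2M\le2^{h/8}$.

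The point $(0,1)$ is in $Q_I$, whence $\alpha\ge b$. So is $(\chi^X,0)$ for each union $X$ of $k$ disjoint bundles, whence $a(X)\ge b\ge1$. Claim \ref{cl:greedy} then forces $M\ge1/2$. By Claims \ref{cl:spread} and \ref{cl:greedy}, and since $N\le20h$,
\[
kM\ge b+\frac{kV}{2N}\ge b+\frac k{16000}.
\]
Therefore $(kM+\alpha)/2\ge b+\kappa$, as required.

Let $\epsilon_t=\frac12(\frac\kappa{\kappa+1})^t\ge\frac12e^{-t/\kappa}$. For $t\le\kappa h/12$, we have
\[
\epsilon_t\ge\tfrac12\,e^{-h/12}\ge8\cdot2^{-h/8}\ge\frac{\kappa+1}\Delta.
\]
By Lemma \ref{lem:scale} and induction, $(1-\epsilon_t)(\hat x,\hat z)\in Q^{(t)}$ for all these $t$. At this point, the left-hand side of \eqref{eq:target} is $12k(1-\epsilon_t)$. Since $\kappa=\Theta(p)$ and $h=\Theta(n)$, a small enough absolute constant $\gamma$ satisfies $\gamma p\le\kappa$ and $\gamma pn\le\kappa h/12$. The theorem follows.
\end{proof}

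Complementing the variables gives the same rank for a max-knapsack constraint. Observe also that \eqref{eq:target} is valid for both $P\cap\{z=0\}$ and $P\cap\{z=1\}$. Thus an inequality obtained from one disjunction on one variable can require $\Omega(n^2)$ rounds of CG cuts.

\subsection{When the pitch or the notch is bounded}\label{sec:notch}

The bounds of Theorems \ref{thm:upper} and \ref{thm:lower} match in all three parameters. Below, $\log(1/0)=\infty$ and all hidden constants are absolute.

\begin{theorem}\label{thm:pitch}
Let $R(n,p,\epsilon)$ be the least $t$ such that, for every \mk\ instance with $n$ items and every inequality $w^Tx\ge1$ of pitch at most $p$ valid for $P_I$, the inequality $w^Tx\ge1-\epsilon$ is valid for $P^{(t)}$. For $n\ge n_0$ and $0\le\epsilon\le1/4$,
\[
R(n,p,\epsilon)=\begin{cases}O(1)&\hbox{if }p\le3,\\[2pt]
\Theta\big(p\min\{n,\log(1/\epsilon)\}\big)&\hbox{if }4\le p\le n.\end{cases}
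\]
In particular, the largest rank of the natural relaxation of \mk\ is $\Theta(n^2)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:start}.i), Theorem \ref{thm:upper} and Lemma \ref{lem:three} apply to $P^{(1)}$ and give the upper bounds. For $p\ge4$, Theorem \ref{thm:lower} gives $R(n,p,\epsilon)\ge\gamma p\min\{n,\ln\frac1{2\epsilon}\}$. The last statement is the case $p=n$, $\epsilon=0$, since $P_I$ is described by the bounds on the variables and inequalities with nonnegative coefficients.
\end{proof}

After complementing variables and scaling, any inequality that is not valid for the whole cube reads $w^Tx\ge1$ with $w\ge0$. We say that it \emph{holds up to $\epsilon$} on a set if $w^Tx\ge1-\epsilon$ holds there.

\begin{theorem}\label{thm:notch}
Let $n\ge n_0$, $4\le p\le n$ and $0\le\epsilon\le1/4$. Consider the polytopes $Q\subseteq[0,1]^n$ whose integer points have notch at most $p$. In the worst case, $\Theta(p\min\{n,\log(1/\epsilon)\})$ rounds are needed until every inequality valid for $Q_I$ holds up to $\epsilon$. In particular, the largest rank of such a polytope is $\Theta(pn)$.
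\end{theorem}

\begin{proof}
Complementing variables preserves the notch. So the upper bound follows from Lemma \ref{lem:start}.ii) and Theorem \ref{thm:upper}, applied to $Q^{(p)}$.

For the lower bound, take the polytope \eqref{eq:Q} of the instance with $n+1$ items. It contains every $0/1$ point with at least $4k$ ones, so its integer points have notch at most $4k\le p$. The proof of Theorem \ref{thm:lower} gives the required bound for \eqref{eq:target}.
\end{proof}

\subsection{When the number of rounds is given}\label{sec:gap}

Let $G(n,t)$ be the supremum of the integrality gap of $P^{(t)}$ over all \mk\ instances with $n$ items. It was shown in \cite{FMMS} that $G(n,t)=\Omega(\sqrt n)$ for fixed $t$. We can now follow $G$ from the first round on.

\begin{theorem}\label{thm:gap}
For $n\ge n_0$:
\begin{enumerate}[i)]
\item $G(n,t)=\Theta(1+n/t)$ for all $t\ge1$;
\item $G(n,t)=1+2^{-\Theta(t/n)}$ for $15n\le t\le\gamma n^2$;
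\item $G(n,t)=1$ for $t>66n^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Scale the costs so that the integer optimum is $1$. Then $c^Tx\ge1$ is valid for $P_I$ and has pitch at most $n$. Theorem \ref{thm:upper}.ii), applied to $P^{(1)}$, gives iii).

For ii), let $L=\lfloor(t-1-6n)/(4n)\rfloor\ge2$. By Theorem \ref{thm:upper}.i), the gap is at most $(1-2^{-L})^{-1}\le1+2^{-L/2}$. The lower bound is Theorem \ref{thm:lower} with $p=n$ and $c=w$.

For the upper bound in i), fix an integer $p\ge1$. Put $w_i=\max\{2c_i,1/p\}$ if $c_i\ge1/(2n)$, and $w_i=0$ otherwise. The items of the second kind cost at most $1/2$ in total, so $w^Tx\ge1$ is valid for $P_I$. Its pitch is at most $p$, and $w\le(2+2n/p)c$. Choose $p=\max\{1,\lfloor(t-1)/10\rfloor\}$. Then $w^Tx\ge1/2$ on $P^{(t)}$: use Lemma \ref{lem:start}.i) if $p=1$, and Theorem \ref{thm:upper}.i) with $L=1$ otherwise. The gap is thus at most $4+4n/p=O(1+n/t)$.

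For the lower bound in i), we change the parameters of the instance in \cite{FMMS}. Let $r=\lfloor(n-2)/2\rfloor$. As $G\ge1$, we may assume $t<r$. Consider
\[
\min\ rz+\sum_{i=1}^{n-2}x_i\quad\hbox{s.t.}\quad(r^2-r)y+r^2z+\sum_{i=1}^{n-2}x_i\ge r^2,
\]
whose integer optimum is $r$. Let $Q$ be the face $y=1$ of the natural relaxation, with $y$ dropped. We show by induction that $\frac{t+1}r\one\in Q^{(t)}$ for $0\le t<r$. This is clear for $t=0$.

Let $t\ge1$, and take a cut of $Q^{(t-1)}$ with nonnegative coefficients and right-hand side $b\ge1$. If $b\ge t+1$, then by induction its left-hand side at $\frac{t+1}r\one$ exceeds $\frac{t+1}t(b-1)\ge b$. Suppose $b\le t$. Any $r$ of the items $x_i$ form an integer point of $Q$, so fewer than $r$ of them have coefficient $0$. At least $r$ coefficients are therefore positive, and the left-hand side is at least $t+1>b$.

The point $\frac{t+1}r\one$ costs at most $4(t+1)$. Hence $G(n,t)\ge\frac r{4(t+1)}=\Omega(n/t)$.
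\end{proof}

\end{document}
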